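\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Convention}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ha{\mathcal{A}}
\def\hg{\mathcal{G}}
\def\Art{\operatorname{Art}}
\def\Fix{\operatorname{Fix}}
\def\GL{\operatorname{GL}}
\def\codim{\operatorname{codim}}
\def\reg{\mathrm{reg}}
\def\wt{\widetilde}
\def\<{\langle}
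\def\>{\rangle}

\title[Linearity of Euclidean Artin groups]
{Linearity of the Euclidean Artin groups of types $\wt{B}_n$ and $\wt{G}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F55, 32S22}

\begin{document}

\begin{abstract}
We embed the Euclidean Artin group of type $\wt{B}_n$ in the spherical Artin group of type $D_{n+2}$, and the one of type $\wt{G}_2$ in the spherical Artin group of type $D_5$. As a consequence, these groups have faithful representations over $\ZZ[q^{\pm1},t^{\pm1}]$, of dimensions $(n+1)(n+2)$ and $20$ respectively. In particular, every Euclidean Artin group with at most four standard generators is linear. The first embedding comes from restricting a reflection arrangement to a mirror. The second combines the first with a folding of the McCammond--Sulway lattice of type $\wt{D}_4$ by triality. We do not settle linearity in the types $\wt{D}_n$, $\wt{E}_n$ and $\wt{F}_4$.

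\vskip .3cm
{\parindent=0pt \it Key words:}
Euclidean Artin groups, linearity, simplicial arrangements, dual Garside structures, folding
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Linearity of Artin groups}
%=========================================================
A Coxeter graph $\Gamma$ determines a Coxeter group $W(\Gamma)$ and an Artin group $\Art(\Gamma)$. The two most classical families are
\begin{itemize}
\item the spherical Artin groups, where $W(\Gamma)$ is finite, and
\item the Euclidean (or affine) Artin groups, where $W(\Gamma)$ is an affine Weyl group.
\end{itemize}
Bigelow \cite{Bi} and Krammer \cite{Kr} proved that braid groups are linear. Cohen--Wales \cite{CW} and Digne \cite{Di1} extended this to all spherical Artin groups. Whether the Euclidean ones are linear is a long-standing problem.

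The answer is positive in two infinite families, because the groups concerned are subgroups of braid groups. This holds for type $\wt{A}_n$ by Kent--Peifer \cite{KP} and for type $\wt{C}_n$ by Allcock \cite{Al}. For the other Euclidean types, the word problem was solved by McCammond--Sulway \cite{MS} and the $K(\pi,1)$ conjecture by Paolini--Salvetti \cite{PS}. However, the Garside structures in those works have infinitely many atoms, and they do not provide finite-dimensional representations.

In this paper, we prove linearity for a third infinite family, $\wt{B}_n$, and for the exceptional type $\wt{G}_2$. The latter is the last of the three Euclidean triangle Artin groups studied by Squier \cite{Sq}. This falls short of the whole problem: the types $\wt{D}_n$, $\wt{E}_6$, $\wt{E}_7$, $\wt{E}_8$ and $\wt{F}_4$ are not covered.

%=========================================================
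\subsection{Restricted arrangements}
%=========================================================
Allcock \cite{Al} described $\Art(\wt{B}_n)$ as a subgroup of index two in an orbifold braid group. Callegaro--Moroni--Salvetti \cite{CMS} related it to a finite simplicial arrangement in order to prove the $K(\pi,1)$ conjecture in this type. That arrangement is the restriction of the reflection arrangement of type $D_{n+2}$ to one of its mirrors. We check that pushing chambers off the mirror preserves Deligne's normal forms \cite{De}, and so obtain an embedding
\begin{equation}\label{eq:first}
    \Art(\wt{B}_n)\hookrightarrow\Art(D_{n+2}).
\end{equation}
For reflection arrangements, this push-off is a geometric form of the ribbons of Paris \cite{Pa1} and Godelle \cite{Go}. Thus the ingredients of \eqref{eq:first} are known, although we know of no reference where they are combined.

%=========================================================
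\subsection{Folding}
%=========================================================
The graph $\wt{G}_2$ is obtained from $\wt{D}_4$ by identifying three leaves. The corresponding homomorphism factors as
\begin{equation}\label{eq:second}
    \Art(\wt{G}_2)\longrightarrow\Art(\wt{B}_3)\longrightarrow\Art(\wt{D}_4).
\end{equation}
Homomorphisms of this kind were studied by Crisp \cite{Cr}. He proved that they are injective on Artin monoids, and hence on Artin groups of spherical type. In Euclidean type the second step is not available, since the group is not a group of fractions of the Artin monoid.

We use dual monoids instead. The dual monoid of type $\wt{G}_2$ is Garside, while the one of type $\wt{D}_4$ is not \cite{Mc}. The latter was enlarged to a Garside monoid in \cite{MS} by adjoining factored translations. The key observation is that triality fixes none of these new generators. It follows that coprime simple elements of type $\wt{G}_2$ remain coprime in the enlarged monoid, and hence that the composition \eqref{eq:second} is injective.

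%=========================================================
\subsection{Content}
%=========================================================
In Section~\ref{sec:pre}, we name the generators and state the results that we use on Deligne groupoids and interval groups. In Section~\ref{sec:res} and Section~\ref{sec:fold}, we prove the following (Theorem~\ref{thm:B} and Corollary~\ref{cor:G}).

\begin{thma}
There are injective homomorphisms
\begin{itemize}
\item $\Art(\wt{B}_n)\to\Art(D_{n+2})$ for $n\ge3$, given by
\[
    s_1'\mapsto s_1',\qquad s_i\mapsto s_i\quad(1\le i<n),\qquad r\mapsto s_ns_{n+1}^2s_n;
\]
\item $\Art(\wt{G}_2)\to\Art(D_5)$, given by
\[
    a\mapsto s_1',\qquad b\mapsto s_2,\qquad c\mapsto s_1s_3s_4^2s_3.
\]
\end{itemize}
\end{thma}

In Section~\ref{sec:lin}, we deduce linearity (Corollary~\ref{cor:linear}). Put $R=\ZZ[q^{\pm1},t^{\pm1}]$.

\begin{thmb}
There are faithful representations
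\[
    \Art(\wt{B}_n)\to\GL_{(n+1)(n+2)}(R),\qquad \Art(\wt{G}_2)\to\GL_{20}(R).
\]
Every Euclidean Artin group with at most four standard generators is linear.
\end{thmb}

%=========================================================
\section{Artin groups and Garside structures}\label{sec:pre}
%=========================================================
\subsection{Artin groups}
%=========================================================
The group $\Art(\Gamma)$ is generated by the vertices of $\Gamma$. For each pair of distinct vertices $x,y$ with label $m(x,y)<\infty$, there is a relation $xyx\cdots=yxy\cdots$ with $m(x,y)$ letters on each side. We use the same letters for the generators of $W(\Gamma)$.

\begin{con}
We need the following graphs. All labels that are not mentioned equal $2$.
\begin{itemize}
\item $D_n$ has vertices $s_1',s_1,\ldots,s_{n-1}$, with $m(s_1',s_2)=m(s_i,s_{i+1})=3$.
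\item $\wt{B}_n$, for $n\ge3$, is $D_n$ with one more vertex $r$, where $m(s_{n-1},r)=4$.
\item $\wt{D}_4$ has vertices $a,b,c_1,c_2,c_3$, with $m(a,b)=m(b,c_i)=3$.
\item $\wt{G}_2$ has vertices $a,b,c$, with $m(a,b)=3$ and $m(b,c)=6$.
\end{itemize}
\end{con}

Suppose that $W(\Gamma)$ is a finite or an affine reflection group of a Euclidean space $V$. Denote by $V_\CC^{\reg}$ the complement of the complexified mirrors in $V_\CC$.

\begin{theorem}\cite{Br,vdL}\label{thm:pi1}
There is an isomorphism $\Art(\Gamma)\cong\pi_1(V_\CC^{\reg}/W(\Gamma))$. A standard generator corresponds to the path from the fundamental chamber to its mirror image that makes a positive half-turn around the corresponding wall.
\end{theorem}

%=========================================================
\subsection{Deligne groupoids}
%=========================================================
Let $\ha$ be a finite set of linear hyperplanes in a real vector space $V$, and let $M(\ha)\subset V_\CC$ be the complement of their complexifications. A \emph{chamber} is a component of the real complement, and its \emph{walls} are the hyperplanes spanned by its facets. The arrangement is \emph{simplicial} if all chambers are simplicial cones. A gallery of chambers is \emph{minimal} if it crosses no hyperplane twice.

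\begin{definition}
The category $\hg^+(\ha)$ has the chambers as objects. Its morphisms are galleries, composed from left to right, modulo the congruence that identifies any two minimal galleries with the same source and the same target. We write $\delta(C,D)$ for the class of the minimal galleries from $C$ to $D$. The \emph{Deligne groupoid} $\hg(\ha)$ is obtained from $\hg^+(\ha)$ by inverting all morphisms.
\end{definition}

A sequence of chambers $(C_0,\ldots,C_k)$ is \emph{normal} if consecutive terms are distinct and, for $0<i<k$, every wall of $C_i$ that separates it from $C_{i+1}$ also separates it from $C_{i-1}$.

\begin{theorem}[\cite{De}, cf. \cite{Pa2}]\label{thm:Deligne}
Let $\ha$ be simplicial.
\begin{enumerate}
\item $\hg(\ha)$ is the fundamental groupoid of $M(\ha)$ based at the chambers. A gallery of length one corresponds to a positive half-turn around the wall that it crosses.
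\item The functor $\hg^+(\ha)\to\hg(\ha)$ is faithful. Every morphism of $\hg(\ha)$ has the form $fg^{-1}$ with $f,g$ in $\hg^+(\ha)$.
\item Every morphism of $\hg^+(\ha)$ equals $\delta(C_0,C_1)\cdots\delta(C_{k-1},C_k)$ for a unique normal sequence.
\end{enumerate}
\end{theorem}

%=========================================================
\subsection{Interval groups}
%=========================================================
Let $K$ be a group with a symmetric generating set, whose elements carry positive weights taking finitely many values. For $u\in K$, let $|u|$ be the least total weight of a word representing $u$. A word of that weight is called \emph{minimal}. We say that $u$ \emph{divides} $v$ if
\[
    |u|+|u^{-1}v|=|v|.
\]
For $w\in K$, the \emph{interval} $I=[1,w]^K$ is the poset of divisors of $w$. It is \emph{balanced} if it coincides with the set of all $u$ satisfying $|wu^{-1}|+|u|=|w|$. Two elements of $I$ are \emph{coprime} if $1$ is their only common divisor.

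\begin{definition}
The \emph{interval monoid} $\mathbf{M}(I)$ and the \emph{interval group} $\mathbf{G}(I)$ have generators $[u]$, for $u\in I$, and relations $[1]=1$ and
\[
    [u][v]=[uv]\quad\text{whenever $u,v,uv\in I$ and $|uv|=|u|+|v|$}.
\]
If $I$ is balanced, a sequence $(u_1,\ldots,u_k)$ in $I\setminus\{1\}$ is \emph{normal} if $u_i^{-1}w$ and $u_{i+1}$ are coprime for all $i<k$.
\end{definition}

\begin{theorem}[\cite{Be,Di2}, cf. {\cite[\S~2]{MS}}]\label{thm:Garside}
If $I$ is a balanced lattice, then $\mathbf{M}(I)$ is a Garside monoid, possibly with infinitely many atoms. In particular, we have the following.
\begin{enumerate}
\item The map $\mathbf{M}(I)\to\mathbf{G}(I)$ is injective. Every element of $\mathbf{G}(I)$ has the form $fg^{-1}$ with $f,g\in\mathbf{M}(I)$.
\item Every element of $\mathbf{M}(I)$ equals $[u_1]\cdots[u_k]$ for a unique normal sequence.
\end{enumerate}
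\end{theorem}

For a Coxeter group, we always take all reflections as generators, each of weight one. Then the length of a Coxeter element is the number of standard generators. By Carter's lemma \cite{Ca}, applied to the stabilizer of a point, an element $u$ of an affine Weyl group that has a fixed point satisfies
\begin{equation}\label{eq:Carter}
    |u|=\codim\Fix(u).
\end{equation}

%=========================================================
\section{Restriction}\label{sec:res}
%=========================================================
\subsection{Pushing off a hyperplane}
%=========================================================
Let $\ha$ be a simplicial arrangement and $H\in\ha$. The restricted arrangement
\[
    \ha^H=\{H\cap H'\mid H'\in\ha,\ H'\ne H\}
\]
in $H$ is simplicial, since its chambers are facets of chambers of $\ha$.

\begin{construction}\label{con:push}
Choose one of the two sides of $H$. For a chamber $C$ of $\ha^H$, let $C^+$ be the chamber of $\ha$ on that side which has $C$ as a facet. A hyperplane $H'\neq H$ of $\ha$ is disjoint from $C$, and $C$ lies on the same side of it as $C^+$. Thus, for any chambers $C,D$ of $\ha^H$,
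\begin{equation}\label{eq:sep}
    \text{$H'$ separates $C^+$ from $D^+$}
    \quad\Longleftrightarrow\quad
    \text{$H\cap H'$ separates $C$ from $D$},
\end{equation}
while $H$ never separates $C^+$ from $D^+$.

Send a gallery $(C_0,\ldots,C_k)$ of $\ha^H$ to $\delta(C_0^+,C_1^+)\cdots\delta(C_{k-1}^+,C_k^+)$. If the gallery is minimal, then by \eqref{eq:sep} its image crosses no hyperplane twice. So we obtain a functor
\[
    F\colon\hg^+(\ha^H)\to\hg^+(\ha),\qquad F(\delta(C,D))=\delta(C^+,D^+),
\]
which extends to the Deligne groupoids.
\end{construction}

\begin{proposition}\label{pp:push}
The functor $F\colon\hg(\ha^H)\to\hg(\ha)$ is faithful.
\end{proposition}
\begin{proof}
Let $(C_0,\ldots,C_k)$ be a normal sequence for $\ha^H$. We claim that $(C_0^+,\ldots,C_k^+)$ is normal. Consecutive terms are distinct, since $C\mapsto C^+$ is injective.

Let $0<i<k$, and let $H'$ be a wall of $C_i^+$ that separates it from $C_{i+1}^+$. Then $H'\ne H$. Any two facets of a simplicial cone meet in a face of codimension two, so $H\cap H'$ is a wall of $C_i$. By \eqref{eq:sep}, it separates $C_i$ from $C_{i+1}$. By normality, it separates $C_i$ from $C_{i-1}$. By \eqref{eq:sep} again, $H'$ separates $C_i^+$ from $C_{i-1}^+$, which proves the claim.

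By Theorem~\ref{thm:Deligne}(3), $F$ is therefore faithful on $\hg^+(\ha^H)$. Now take a loop in $\hg(\ha^H)$ whose image is an identity, and write it as $fg^{-1}$ with $f,g$ in $\hg^+(\ha^H)$. By Theorem~\ref{thm:Deligne}(2), we have $F(f)=F(g)$ in $\hg^+(\ha)$. Hence $f=g$, and the loop is trivial.
\end{proof}

%=========================================================
\subsection{The orbit space of type $\wt{B}_n$}
%=========================================================
Fix $n\ge3$ and set
\[
    M_n=\{z\in\CC^n\mid z_i\ne\pm1\text{ for all $i$},\ z_i\ne\pm z_j\text{ for $i\ne j$}\}.
\]
The group $W(D_n)$ acts freely on $M_n$ by permutations and even sign changes. The next lemma is essentially contained in \cite{Al,CMS}. We include a proof in order to keep track of the generators.

\begin{lemma}\label{lem:cos}
There is an isomorphism $\Art(\wt{B}_n)\cong\pi_1(M_n/W(D_n))$, with base point in the real region $|z_1|<z_2<\cdots<z_n<1$, under which
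\begin{itemize}
\item $s_1'$ and $s_i$ are the positive half-turns around the walls $z_1=-z_2$ and $z_i=z_{i+1}$;
\item $r$ is the positive full turn around the wall $z_n=1$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $W(\wt{B}_n)$ consists of the maps $x\mapsto gx+\lambda$ of $V=\RR^n$, where $g$ is a signed permutation and $\lambda\in\ZZ^n$ has even coordinate sum. Its mirrors are given by $x_i\in\ZZ$ and $x_i\pm x_j\in\ZZ$. The fundamental alcove is
\[
    x_1>\cdots>x_n>0,\qquad x_1+x_2<1.
\]
The walls of $s_1'$, $s_i$ and $r$ are $x_1+x_2=1$, $x_i=x_{i+1}$ and $x_n=0$ respectively.

Put $z_i=\cos(\pi x_i)$. Then $z_i=\pm1$ if and only if $x_i\in\ZZ$. Likewise, $z_i=\pm z_j$ if and only if one of $x_i\pm x_j$ is an integer. Hence $x\mapsto z$ is a regular covering $V_\CC^{\reg}\to M_n$. Its deck group $N$ consists of the maps $(x_i)\mapsto(\pm x_i+2k_i)$ with $k_i\in\ZZ$, and is a normal subgroup of $W(\wt{B}_n)$.

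Permutations of the $x_i$ permute the $z_i$, and translation by $\lambda$ multiplies $z_i$ by $(-1)^{\lambda_i}$. So $W(\wt{B}_n)/N$ acts on $M_n$ as $W(D_n)$, and
\[
    V_\CC^{\reg}/W(\wt{B}_n)\cong M_n/W(D_n).
\]
Theorem~\ref{thm:pi1} now gives the isomorphism.

The alcove maps onto the stated region. At a general point of the wall of $s_1'$ or $s_i$, the map $x\mapsto z$ is a local biholomorphism, so it preserves positive half-turns. Along $x_n=0$, the function $1-z_n$ vanishes to order two, so a half-turn becomes a full turn.
\end{proof}

%=========================================================
\subsection{The embedding theorem for $\wt{B}_n$}
%=========================================================
\begin{theorem}\label{thm:B}
For $n\ge3$, the assignment
\[
    s_1'\mapsto s_1',\qquad s_i\mapsto s_i\quad(1\le i<n),\qquad r\mapsto s_ns_{n+1}^2s_n
\]
defines an injective homomorphism $\Art(\wt{B}_n)\to\Art(D_{n+2})$.
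\end{theorem}
\begin{proof}
Let $\ha$ be the reflection arrangement $\{z_i=\pm z_j\}$ of type $D_{n+2}$, which is simplicial. Take $H=\{z_{n+1}=z_{n+2}\}$, with the side $z_{n+1}<z_{n+2}$. Denote by $y$ the common value of the last two coordinates on $H$. The hyperplanes of $\ha^H$ are
\[
    z_i=\pm z_j\quad(i<j\le n),\qquad z_i=\pm y\quad(i\le n),\qquad y=0.
\]
Let $K=W(D_n)$ act on the first $n$ coordinates. It preserves $H$ and the chosen side. It acts freely on the chambers of $\ha$ and $\ha^H$, and on $M(\ha)$ and $M(\ha^H)$.

The map $(z,y)\mapsto(z/y,y)$ is a $K$-equivariant homeomorphism $M(\ha^H)\cong M_n\times\CC^*$. By Lemma~\ref{lem:cos}, the slice $y=1$ gives an injection
\begin{equation}\label{eq:i1}
    \Art(\wt{B}_n)\hookrightarrow\pi_1(M(\ha^H)/K).
\end{equation}

We take as base chambers
\[
    C=\{|z_1|<z_2<\cdots<z_n<y\},\qquad C^+=\{|z_1|<z_2<\cdots<z_{n+2}\}.
\]
By Theorem~\ref{thm:Deligne}(1), the elements of $\pi_1(M(\ha^H)/K)$ are the morphisms $C\to kC$ in $\hg(\ha^H)$, for $k\in K$. The product of $f\colon C\to kC$ and $g\colon C\to k'C$ is $f\cdot k(g)$. The same description applies to $\pi_1(M(\ha)/K)$. The functor $F$ is $K$-equivariant and injective on objects, and it is faithful by Proposition~\ref{pp:push}. Thus it induces the first of the injections
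\begin{equation}\label{eq:i2}
    \pi_1(M(\ha^H)/K)\hookrightarrow\pi_1(M(\ha)/K)\hookrightarrow\pi_1(M(\ha)/W(D_{n+2}))=\Art(D_{n+2}).
\end{equation}
The second is induced by a covering map.

It remains to compute the composition of \eqref{eq:i1} and \eqref{eq:i2} on generators. Each of the walls $z_1=-z_2$ and $z_i=z_{i+1}$ of $C$, for $i<n$, is the restriction of a single hyperplane of $\ha$. Hence $s_1'$ and $s_i$ map to the generators of the same name.

By Lemma~\ref{lem:cos}, $r$ is represented by $\delta(C,D)\delta(D,C)$, where $D$ is the neighbour of $C$ across $z_n=y$. We have
\[
    D^+=\{|z_1|<z_2<\cdots<z_{n-1}<z_{n+1}<z_{n+2}<z_n\}.
\]
The minimal gallery from $C^+$ to $D^+$ has type $s_ns_{n+1}$, and the one from $D^+$ to $C^+$ has type $s_{n+1}s_n$. This gives the image of $r$.
\end{proof}

%=========================================================
\section{Folding}\label{sec:fold}
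%=========================================================
Let $\Gamma$ be a connected spherical Coxeter graph with even Coxeter number $h$. Let $x$ and $y$ be the products of the generators in the two parts of its bipartition. By Brieskorn--Saito \cite{BS}, we have
\[
    (xy)^{h/2}=(yx)^{h/2}\quad\text{in $\Art(\Gamma)$}.
\]
We apply this to $B_3$, where $h=6$, and to $A_3$, where $h=4$. As the other relations are clear, we obtain homomorphisms
\begin{equation}\label{eq:phipsi}
\begin{aligned}
    \varphi&\colon\Art(\wt{G}_2)\to\Art(\wt{B}_3),&\quad
        (a,b,c)&\mapsto(s_1',\,s_2,\,s_1r),\\
    \psi&\colon\Art(\wt{B}_3)\to\Art(\wt{D}_4),&\quad
        (s_1',s_2,s_1,r)&\mapsto(a,\,b,\,c_1,\,c_2c_3).
\end{aligned}
\end{equation}
Their composition sends $(a,b,c)$ to $(a,b,c_1c_2c_3)$.

\begin{theorem}\label{thm:fold}
The homomorphism $\psi\circ\varphi$ is injective.
\end{theorem}

We first describe the geometry and the two lattices involved. The proof is in Section~\ref{sec:proof}.

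%=========================================================
\subsection{Triality}\label{sec:tri}
%=========================================================
Realize $W=W(\wt{D}_4)$ on $E=\RR^4$ as follows. The generators $b,c_1,c_2,c_3$ are the linear reflections with roots
\[
    \beta=e_2-e_3,\quad \gamma_1=e_1-e_2,\quad\gamma_2=e_3-e_4,\quad\gamma_3=e_3+e_4,
\]
and $a$ is the reflection in the hyperplane $x_1+x_2=1$. The translations in $W$ are those by integer vectors with even coordinate sum.

Let $\theta$ be the linear isometry that fixes $\beta$ and permutes the $\gamma_i$ cyclically. It fixes the vector $e_1+e_2=2\beta+\gamma_1+\gamma_2+\gamma_3$. So conjugation by $\theta$ fixes $a$ and $b$ and permutes the $c_i$. We call an isometry \emph{invariant} if it commutes with $\theta$.

Let $\Pi=\Fix(\theta)$, which is a plane, and put $c=c_1c_2c_3$. By the usual folding of Coxeter groups \cite{St,Mu}, the invariant elements of $W$ form the subgroup
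\[
    G=\<a,b,c\>\cong W(\wt{G}_2).
\]
It acts faithfully on $\Pi$, as the reflection group of a triangle with angles $\pi/2$, $\pi/3$ and $\pi/6$.

We call the reflections of this action \emph{$G$-reflections}, to distinguish them from the reflections of $W$. They form two conjugacy classes in $G$:
\begin{itemize}
\item the \emph{single} ones, conjugate to $a$ and $b$, which are reflections of $W$;
\item the \emph{triple} ones, conjugate to $c$, which are products of three commuting reflections of $W$.
\end{itemize}
In $\Pi$, the angle between the mirror of a single $G$-reflection and that of a triple one is an odd multiple of $\pi/6$. In particular, such mirrors are never parallel.

Since $\theta$ has order three, it fixes the root of any invariant reflection of $W$. So this root lies in $\Pi$, and
\begin{equation}\label{eq:inv}
    \text{every invariant reflection of $W$ is a single $G$-reflection.}
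\end{equation}

We fix
\[
    w=acb=ac_1c_2c_3b,
\]
which is a Coxeter element of both $G$ and $W$. The mirrors of $a,c_1,c_2,c_3$ are pairwise orthogonal and meet at $p=(\frac12,\frac12,0,0)$. Hence $ac(x)=2p-x$. It follows that the linear part of $w$ is $1$ on $\RR\beta$ and $-1$ on $\beta^\perp$, and that
\begin{equation}\label{eq:glide}
    \<w(x),\beta\>=\<x,\beta\>+1\qquad(x\in E).
\end{equation}
Up to sign, the roots orthogonal to $\beta$ are
\begin{align*}
    \eta_1&=\beta+\gamma_2+\gamma_3=e_2+e_3,\\
    \eta_2&=\beta+\gamma_3+\gamma_1=e_1+e_4,\\
    \eta_3&=\beta+\gamma_1+\gamma_2=e_1-e_4.
\end{align*}
They are pairwise orthogonal, and $\theta$ permutes them cyclically. In the terminology of \cite{MS}, the Coxeter axis has direction $\beta$, and the horizontal root system has the three components $\{\pm\eta_i\}$.

%=========================================================
\subsection{Two lattices, following McCammond--Sulway}
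%=========================================================
The first lattice is the interval
\[
    P=[1,w]^G,
\]
where every $G$-reflection has weight one. The second one is an enlargement of $[1,w]^W$.

\begin{construction}\cite{MS}\label{con:MS}
Let $\tau\ne1$ be a translation in $[1,w]^W$. Decompose its vector as
\[
    \lambda=\lambda^{(0)}+\lambda^{(1)}+\lambda^{(2)}+\lambda^{(3)},
    \qquad\lambda^{(0)}\in\RR\beta,\quad\lambda^{(i)}\in\RR\eta_i.
\]
The translations by $\frac13\lambda^{(0)}+\lambda^{(i)}$, for $i=1,2,3$, are called \emph{factored translations}. Let $\widehat{W}$ be the group of isometries of $E$ generated by the following elements and their inverses:
\begin{itemize}
\item the reflections in $[1,w]^W$, of weight $1$;
\item the non-trivial translations in $[1,w]^W$, of weight $2$;
\item the factored translations, of weight $2/3$.
\end{itemize}
Set $L=[1,w]^{\widehat{W}}$.
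\end{construction}

From now on, $|\cdot|$ denotes the weighted length in $\widehat{W}$.

\begin{theorem}[\cite{Mc,MS}, cf. \cite{PS}]\label{thm:MS}
We have the following.
\begin{enumerate}
\item $P$ is a balanced lattice. Sending each standard generator $x$ to $[x]$ defines an isomorphism $\Art(\wt{G}_2)\cong\mathbf{G}(P)$.
\item $L$ is a balanced lattice. It contains $[1,w]^W$, on which $|\cdot|$ is the reflection length of $W$. In particular, $|w|=5$. Sending each standard generator $x$ to $[x]$ defines a homomorphism $\Art(\wt{D}_4)\to\mathbf{G}(L)$.
\end{enumerate}
\end{theorem}

Conjugation by $\theta$ preserves $W$, fixes $w$, and preserves each of the three kinds of generators of $\widehat{W}$. Hence it is an automorphism of the lattice $L$.

%=========================================================
\subsection{Proof of the folding theorem}\label{sec:proof}
%=========================================================
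The proof has four steps. We show that $P$ is contained in $L$, describe divisors in $L$, and deduce that coprime elements of $P$ stay coprime. Then we compare normal forms.

\subsubsection*{\bf Step I}
We begin with the inclusion of intervals.

An element of $P\setminus\{1,w\}$ is a product of one or two $G$-reflections. So it acts on $\Pi$ as a reflection, a rotation or a translation. In the first two cases we call it \emph{elliptic}.

\begin{lemma}\label{lem:incl}
We have $P\subset[1,w]^W\subset L$, and $[u]\mapsto[u]$ defines a homomorphism
\[
    \iota\colon\mathbf{M}(P)\to\mathbf{M}(L).
\]
If $u\in P\setminus\{1,w\}$ is not elliptic, then it is a translation of $E$ and $|u|=2$.
\end{lemma}
\begin{proof}
Let $w=\rho_1\rho_2\rho_3$ be any factorization into $G$-reflections. We claim that exactly one factor is triple.

The homomorphism $G\to\{\pm1\}$ with $a,b\mapsto1$ and $c\mapsto-1$ shows that the number of triple factors is odd. There is also a homomorphism $G\to\<a,b\>$ that fixes $a,b$ and kills $c$. It kills all triple $G$-reflections and sends $w$ to $ab\ne1$. So the factors are not all triple, which proves the claim.

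Expanding the triple factor, we obtain a factorization of $w$ into five reflections of $W$, which is minimal. Every element of $P$ is a product of initial factors of some such $\rho_1\rho_2\rho_3$. Therefore $P\subset[1,w]^W$.

Next, let $[u][v]=[uv]$ be a defining relation of $\mathbf{M}(P)$. Then $u$ and $v$ are consecutive blocks at the start of such a factorization. Since its expansion is minimal, we have $|uv|=|u|+|v|$. So the relation holds in $\mathbf{M}(L)$.

Finally, suppose that $u=\rho_1\rho_2$ is not elliptic. The two mirrors in $\Pi$ are parallel, so $\rho_1$ and $\rho_2$ belong to the same class. By the claim, both are single. Their roots lie in $\Pi$ and are parallel. Thus $u$ is a translation of $E$, and $|u|=2$.
\end{proof}

\subsubsection*{\bf Step II}
Next we restrict the possible divisors in $L$. Fixed sets are taken in $E$.

\begin{lemma}\label{lem:elliptic}
Let $u\in P$ be elliptic and let $m$ divide $u$ in $L$. Then $m\in W$, the length $|m|$ is an integer, and $\Fix(u)\subset\Fix(m)$.
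\end{lemma}
\begin{proof}
Let $k=\codim\Fix(u)$. By Lemma~\ref{lem:incl}, Theorem~\ref{thm:MS}(2) and \eqref{eq:Carter}, we have $|u|=k$. Take a minimal word for $u$ in the generators of $\widehat{W}$ which starts with a minimal word for $m$.

The linear part of $u$ is the product of the linear parts of the reflections in this word, and its fixed space has codimension $k$. So the roots of these reflections span a space of dimension at least $k$. As the total weight is $k$, the word consists of exactly $k$ reflections of $W$, with linearly independent roots.

Their mirrors meet in an affine subspace of codimension $k$. This subspace is contained in $\Fix(u)$, and hence equals it. So each letter of the word fixes $\Fix(u)$ pointwise, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:factored}
No element of $\widehat{W}$ of length $2/3$ is invariant.
\end{lemma}
\begin{proof}
Such an element is a factored translation or the inverse of one. Let $\tau$ and $\lambda$ be as in Construction~\ref{con:MS}.

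The reflection length of $\tau$ is at least two, so $\tau^{-1}w$ is a product of at most three reflections of $W$. Its linear part is that of $w$, whose fixed space is the line $\RR\beta$. Hence there are exactly three reflections, and their roots span $\beta^\perp$. Thus $\tau^{-1}w$ preserves the function $\<\,\cdot\,,\beta\>$. By \eqref{eq:glide}, we get $\<\lambda,\beta\>=1$.

The vectors $\eta_i-\beta$ are $(0,0,2,0)$ and $(1,-1,1,\pm1)$. They pair evenly with any integer vector of even coordinate sum. So $\<\lambda,\eta_i\>$ is odd, and $\lambda^{(i)}\ne0$ for $i=1,2,3$. Since $\theta$ fixes $\beta$ and permutes the $\eta_i$ cyclically, it does not fix $\frac13\lambda^{(0)}+\lambda^{(i)}$.
\end{proof}

\subsubsection*{\bf Step III}
Now we compare coprimality in the two lattices.

\begin{proposition}\label{pp:coprime}
If $u,v$ are coprime in $P$, then they are coprime in $L$.
\end{proposition}
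\begin{proof}
We start with two criteria for a $G$-reflection to divide an element $x\in P\setminus\{1,w\}$ in $P$.
\begin{itemize}
\item[(i)] Suppose that $x$ is elliptic, and that $\rho$ is a $G$-reflection whose mirror contains $\Fix(x)\cap\Pi$. If $x$ is a $G$-reflection, then $\rho=x$. If $x$ is a rotation, then $\rho x$ reverses the orientation of $\Pi$ and fixes a point, so it is a $G$-reflection. In both cases $\rho$ divides $x$ in $P$.
\item[(ii)] Suppose that $x$ is a translation, and that $\rho$ is an invariant divisor of $x$ in $L$ with $|\rho|=1$. Then $\rho$ and $\rho^{-1}x$ are invariant elements of length one. A word of weight one consists of a single reflection. So both are $G$-reflections by \eqref{eq:inv}, and $\rho$ divides $x$ in $P$.
\end{itemize}

If one of $u,v$ is $1$, there is nothing to prove. If one of them is $w$, then the other is $1$. So we assume that $u,v\in P\setminus\{1,w\}$.

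Let $m$ be the meet of $u$ and $v$ in $L$. Conjugation by $\theta$ is an automorphism of $L$ that fixes $u$ and $v$, so $m$ is invariant. Suppose that $m\ne1$. Up to exchanging $u$ and $v$, there are three cases.
\begin{itemize}
\item \emph{Both $u$ and $v$ are elliptic.} By Lemma~\ref{lem:elliptic}, $m$ lies in $W$, hence in $G$, and it fixes $\Fix(u)\cap\Pi$ and $\Fix(v)\cap\Pi$ pointwise. So $m$ acts on $\Pi$ as a reflection or a non-trivial rotation. In the first case, put $\rho=m$. In the second case, $u$ and $v$ are rotations about the same point, and we let $\rho$ be any $G$-reflection fixing that point. By (i), $\rho$ divides $u$ and $v$ in $P$, which is a contradiction.

\item \emph{$u$ is elliptic and $v$ is a translation.} By Lemma~\ref{lem:elliptic}, $m$ has a fixed point and $|m|$ is an integer. So $m\ne v$, and $|v|=2$ forces $|m|=1$. By (ii), $m$ is a $G$-reflection that divides $v$ in $P$. By Lemma~\ref{lem:elliptic} and (i), it also divides $u$ in $P$, which is a contradiction.

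\item \emph{Both $u$ and $v$ are translations.} They are distinct and of length two, so $0<|m|<2$. A word of weight two with more than one letter consists either of two reflections or of three letters of weight $2/3$. Thus $|m|\in\{2/3,\,1,\,4/3\}$. If $|m|=1$, then $m$ divides $u$ and $v$ in $P$ by (ii), which is a contradiction. Otherwise one of the invariant elements $m$ and $m^{-1}u$ has length $2/3$, which contradicts Lemma~\ref{lem:factored}.
\end{itemize}
Hence $m=1$.
\end{proof}

\subsubsection*{\bf Step IV}
Finally, we pass from lattices to groups.

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Let $(u_1,\ldots,u_k)$ be a normal sequence for $P$. For each $i<k$, the elements $u_i^{-1}w$ and $u_{i+1}$ lie in $P$ and are coprime there. By Proposition~\ref{pp:coprime}, the sequence is also normal for $L$. By Theorem~\ref{thm:Garside}(2), the homomorphism $\iota\colon\mathbf{M}(P)\to\mathbf{M}(L)$ is injective.

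Now suppose that $fg^{-1}\in\mathbf{G}(P)$, with $f,g\in\mathbf{M}(P)$, has trivial image in $\mathbf{G}(L)$. By Theorem~\ref{thm:Garside}(1), we have $\iota(f)=\iota(g)$ in $\mathbf{M}(L)$, so $f=g$. Hence $\mathbf{G}(P)\to\mathbf{G}(L)$ is injective.

Theorem~\ref{thm:MS} gives two homomorphisms
\[
    \Art(\wt{G}_2)\cong\mathbf{G}(P)\hookrightarrow\mathbf{G}(L)
    \qquad\text{and}\qquad
    \Art(\wt{G}_2)\xrightarrow{\psi\circ\varphi}\Art(\wt{D}_4)\to\mathbf{G}(L).
\]
Both send $a$, $b$, $c$ to $[a]$, $[b]$, $[c]=[c_1][c_2][c_3]$, so they coincide. The first is injective, and therefore so is $\psi\circ\varphi$.
\end{proof}

\begin{corollary}\label{cor:G}
The assignment $(a,b,c)\mapsto(s_1',\,s_2,\,s_1s_3s_4^2s_3)$ defines an injective homomorphism $\Art(\wt{G}_2)\to\Art(D_5)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:fold}, the map $\varphi$ in \eqref{eq:phipsi} is injective. Compose it with the embedding of Theorem~\ref{thm:B} for $n=3$.
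\end{proof}

%=========================================================
\section{Application to linearity}\label{sec:lin}
%=========================================================
Recall that $R=\ZZ[q^{\pm1},t^{\pm1}]$. It embeds in $\RR$, by sending $q$ and $t$ to algebraically independent numbers.

\begin{theorem}\cite{CW,Di1}\label{thm:LK}
Let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$, with $N$ positive roots. Then $\Art(\Gamma)$ has a faithful representation in $\GL_N(R)$.
\end{theorem}

\begin{corollary}\label{cor:linear}
For $n\ge3$, the group $\Art(\wt{B}_n)$ embeds in $\GL_{(n+1)(n+2)}(R)$. The group $\Art(\wt{G}_2)$ embeds in $\GL_{20}(R)$. Every Euclidean Artin group with at most four standard generators is linear over $\RR$.
\end{corollary}
\begin{proof}
The root system $D_m$ has $m(m-1)$ positive roots. So the first two statements follow from Theorem~\ref{thm:B}, Corollary~\ref{cor:G} and Theorem~\ref{thm:LK}.

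For the last statement, it suffices to consider connected graphs, since a product of groups linear over $\RR$ is linear over $\RR$. The connected Euclidean graphs with at most four vertices are
\[
    \wt{A}_1,\quad\wt{A}_2,\quad\wt{C}_2,\quad\wt{G}_2,\quad\wt{A}_3,\quad\wt{B}_3,\quad\wt{C}_3.
\]
The types $\wt{G}_2$ and $\wt{B}_3$ have just been treated, and $\Art(\wt{A}_1)$ is free. The remaining groups embed in braid groups by \cite{KP,Al}, so they are linear by Theorem~\ref{thm:LK}.
\end{proof}

\begin{remark}
The argument of Section~\ref{sec:res} does not extend to type $\wt{D}_n$. There the hyperplanes $x_i\in\ZZ$ are not mirrors, so the cosine map of Lemma~\ref{lem:cos} is branched. The divisors $z_i=\pm1$ are then orbifold loci of order two instead of being removed. Accordingly, one obtains a quotient of an arrangement group, to which Proposition~\ref{pp:push} does not apply. Note that Section~\ref{sec:fold} uses $\Art(\wt{D}_4)$ only to detect the injectivity of $\varphi$, and gives no information on its linearity.
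\end{remark}

%=========================================================
\end{document}
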